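\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Of}{\mathcal{O}}
\newcommand{\vt}{\vartheta}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ball}{\mathbb{B}}
\newcommand{\Cover}{\mathcal{C}}

\title{Reliable Spanners via Two Rounds of Sampling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a reliable spanner, deleting any set of nodes deprives only
proportionally few other nodes of their short paths. Har-Peled, Mendel
and Ol\'ah proved that the $n$-point uniform metric has a reliable
$(2t-1)$-spanner with $\Of(n^{1+1/t})$ edges. We give a short and
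self-contained proof of their theorem, consisting of two union bounds
and the removal of one maximal set. For $t\le \ln n/\ln\ln n$, the same
proof gives stretch $t+1$, which is within one hop of their lower bound.
\end{abstract}

\section{Introduction}

Consider a set $P$ of $n$ points in a metric space, and a graph $G$ on
$P$ in which the length of an edge is the distance between its ends. If
shortest paths in $G$ exceed the original distances by a factor of at
most $t$, then $G$ is a \emph{$t$-spanner}, and $t$ is its
\emph{stretch}. For the \emph{uniform metric}, where all distances are
one, this says that $G$ has diameter at most $t$.

\paragraph{Reliable spanners.}
A star is a $2$-spanner for the uniform metric, but one failure can
destroy it. A spanner is \emph{$\vt$-reliable} if, whichever set $B$ of
vertices fails, one can give up on $\vt|B|$ more vertices so that all
remaining pairs still have short paths avoiding $B$. The adversary sees
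the graph before choosing $B$, and may delete most of it.

\paragraph{Previous work.}
The model goes back to Bose \textit{et al.}~\cite{BDMS}. Buchin
\textit{et al.}~\cite{BHO} built $\vt$-reliable spanners of near linear
size in Euclidean spaces of fixed dimension. Har-Peled, Mendel and
Ol\'ah~\cite{HMO} handled trees, planar graphs and general metrics, by
covering the space with clusters and treating each cluster as uniform.
Later papers on these metrics~\cite{FL,FGN,ES} focus on an oblivious
adversary, who does not see the graph.

Against an adaptive adversary, all the constructions of~\cite{HMO} rest
on one theorem, \cite[Theorem~3.6]{HMO}, whose two parts are the second
and third rows of Table~\ref{tab}. The only proof of it known to us is
the original one. It requires a random regular graph with three
properties at once: expansion of large sets, lossless expansion of small
sets, and a near optimal second eigenvalue for growing
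degree~\cite{DJPP}. The damaged set is grown iteratively and bounded by
the expander mixing lemma. Odd stretch takes a second construction,
which joins many such graphs by bipartite expanders.

\begin{table}[t]
\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c|c|c|l|}
\hline
stretch & size & range proved here & ref\\
\hline\hline
$t$ & $\Omega(n^{1+1/t})$ & & \cite[Lemma~3.2]{HMO}\\
\hline
$2t$ & $\Of(\vt^{-1}n^{1+1/t})$ & $n\ge\vt^{-3t}$
     & \cite{HMO}, Theorem~\ref{thm:hmo}(i)\\
$2t-1$ & $\Of(\vt^{-2}n^{1+1/t})$ & all $n$
     & \cite{HMO}, Theorem~\ref{thm:hmo}(ii)\\
$t+1$ & $\Of(\vt^{-2}n^{1+1/t})$ & $n^{1/t}\ge\ln n$
     & Corollary~\ref{cor:tight}\\
\hline
\end{tabular}
\caption{$\vt$-reliable spanners for the uniform metric, against an
adaptive adversary. References to \cite{HMO} use the numbering of its
arXiv version.}
\label{tab}
\end{table}

\section*{Our results}

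We prove both parts of the theorem from scratch, using a single graph in
which every point picks its neighbors independently at random. No
eigenvalues, regularity or lossless expansion are involved. The argument
also removes, essentially, the factor of two in the stretch between the
upper and lower bounds of~\cite{HMO}.

\paragraph{Technique.}
The picks are exposed in two rounds. The first round gives a vertex
expander. After an attack, we discard a maximal set that expands poorly,
and the rest expands again. In particular, every remaining point is the
center of a large ball of small radius. It then suffices for the second
round to supply, near almost every point, an edge into each of these
balls. For a fixed attack there are only $n$ balls to hit, so the
failure probability is small enough to sum over all attacks.

The individual tools are known. The expander of the first round is
standard, and expanders of this kind appear in~\cite{BHO} and its
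conference version. Pruning a damaged expander goes back to
Upfal~\cite{Upfal}, and our pruning step is a variant of the one by
Bagchi \textit{et al.}~\cite{BBCES}; see also~\cite{Kri}. Exposing the
edges in two rounds is the classical method of sprinkling, as
in~\cite{AKS}. The new step is Lemma~\ref{lem:stranded}, which makes one
round of sprinkling serve all attacks simultaneously. It saves enough
hops that crude estimates suffice everywhere else.

\section{Preliminaries}

For a graph $G$ on $P$ and a set $Q\subseteq P$, the subgraph induced on
$Q$ is $G|_Q$, and $G\setminus B$ stands for $G|_{P\setminus B}$. All
constants hidden by $\Of(\cdot)$ are absolute.

\begin{definition}[\cite{HMO}]\label{def:reliable}
Let $\vt\in(0,1)$. A graph $G$ on a finite metric space $(P,\mathrm{d})$
is a \emph{$\vt$-reliable $t$-spanner} if every \emph{attack}
$B\subseteq P$ has a \emph{damaged set} $B^+\supseteq B$, with
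$|B^+|\le(1+\vt)|B|$, such that any two points $p,q\in P\setminus B^+$
are joined in $G\setminus B$ by a path of length at most
$t\cdot\mathrm{d}(p,q)$.
\end{definition}

The empty attack shows that such a graph is indeed a $t$-spanner.

\section{Reliable spanners for the uniform metric}

Our goal is the following tradeoff. The theorem of~\cite{HMO} is
obtained from it in Section~\ref{sec:result} by substituting parameters.

\begin{theorem}\label{thm:main}
Let $n\ge3$, $\vt\in(0,1)$ and $h\ge1$, and let $k,\ell\ge1$ be integers
with
\[
   h^k\ge n \qquad\text{and}\qquad h^\ell\ge\ln n .
\]
Then the $n$-point uniform metric has a $\vt$-reliable
$(k+\ell)$-spanner with $\Of(\vt^{-2}hn)$ edges. The construction below
yields one with probability at least $1-2/n$.
\end{theorem}

\subsection{Construction}

Set
\[
   \delta=\vt/6,\qquad K=2h/\delta,\qquad
   d=\lceil 4K/\delta\rceil=\lceil 8h/\delta^2\rceil .
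\]
In a \emph{round}, every point of $P$ picks $d$ points of $P$, uniformly
and independently, and is joined to them. Loops and repeated edges are
dropped. Let $H$ be the graph after one round, and let $G\supseteq H$ be
the graph after two independent rounds. The graph $G$ has at most
$2dn=\Of(\vt^{-2}hn)$ edges.

\subsection{Analysis}

If $|B|>(1-3\delta)n$, then $(1+\vt)|B|\ge(1+\vt)(1-\vt/2)n\ge n$, and
we can take $B^+=P$. So we only consider attacks with
\begin{equation}\label{eq:attack}
   |B|\le(1-3\delta)n .
\end{equation}

\subsubsection{The first round is an expander}

For $X\subseteq P$, let $N(X)$ consist of $X$ and its neighbors in $H$.

\begin{lemma}\label{lem:expand}
With probability at least $1-1/n$, we have
\begin{equation}\label{eq:expand}
   |N(X)|\ge\min\bigl(K|X|,\,(1-\delta)n\bigr)
   \qquad\text{for all } X\subseteq P .
\end{equation}
\end{lemma}

\begin{proof}
Suppose that $X$ violates the inequality, and put $Y=N(X)$ and $y=|Y|$.
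Then $X\subseteq Y$, $1\le y<(1-\delta)n$, and $|X|>y/K$. The points of
$X$ thus make at least $4y/\delta$ picks, and all of these land in $Y$.
For a given $y$, the number of pairs $X\subseteq Y$ is
$\binom{n}{y}2^y\le(2en/y)^y$. As $4/\delta-2\ge3/\delta$, the
probability of a violation with this $y$ is at most
\[
   \Bigl(\frac{2en}{y}\Bigr)^{y}\Bigl(\frac yn\Bigr)^{4y/\delta}
   \le\Bigl(2e\,(1-\delta)^{3/\delta}\,\frac yn\Bigr)^{y}
   \le\Bigl(\frac{y}{3n}\Bigr)^{y}
   \le\frac{y}{3^y\,n}.
\]
Finally, $\sum_{y\ge1}y/3^y=3/4$.
\end{proof}

From now on, fix a graph $H$ that satisfies Eq.~\eqref{eq:expand}.

\subsubsection{Restoring the expansion after an attack}

\begin{lemma}\label{lem:prune}
For every attack $B$ there is a set $S\subseteq P\setminus B$, with
$|S|\le\delta|B|$, such that $Q=P\setminus(B\cup S)$ satisfies
\[
   |N(X)\cap Q|\ge\min\bigl(h|X|,\,\delta n\bigr)
   \qquad\text{for all } X\subseteq Q .
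\]
\end{lemma}

\begin{proof}
Call a set $S\subseteq P\setminus B$ \emph{weak} if
\[
   |N(S)\setminus B|\le h|S| \qquad\text{and}\qquad |N(S)|<(1-\delta)n .
\]
The empty set is weak. Let $S$ be a maximal weak set. By
Eq.~\eqref{eq:expand}, we have $K|S|\le|N(S)|\le|B|+h|S|$. Since
$K-h\ge h/\delta$, it follows that $|S|\le h|S|\le\delta|B|$.

Suppose that some $X\subseteq Q$, necessarily nonempty, violates the
claim. A point of $N(X)$ outside $B$ is either in $S\subseteq N(S)$ or
in $Q$. Hence
\[
   |N(S\cup X)\setminus B|\le|N(S)\setminus B|+|N(X)\cap Q|
   <h|S|+\min\bigl(h|X|,\,\delta n\bigr).
\]
The right side is at most $h|S\cup X|$. It is also at most $2\delta n$,
so $|N(S\cup X)|<(1-\delta)n$ by Eq.~\eqref{eq:attack}. Thus $S\cup X$
is weak, contradicting the maximality of $S$.
\end{proof}

Fix such sets $S$ and $Q$ for every attack $B$, \emph{before} the second
round is drawn. For $X\subseteq Q$, let $\Ball(X,i)$ be the set of
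points within $i$ hops of $X$ in $H|_Q$, and write $\Ball(p,i)$ when
$X=\{p\}$. Applying Lemma~\ref{lem:prune} $i$ times gives
\begin{equation}\label{eq:balls}
   |\Ball(X,i)|\ge\min\bigl(h^i|X|,\,\delta n\bigr).
\end{equation}
In particular, $|\Ball(q,k)|\ge\delta n$ for every $q\in Q$.

\subsubsection{The second round hits the balls}

A point $p\in Q$ is \emph{stranded} by the attack $B$ if it has a
\emph{witness} $q\in Q$, such that no point of $\Ball(p,\ell-1)$ picks a
point of $\Ball(q,k)$ in the second round. A point of $Q$ that is not
stranded reaches every point of $Q$ within $(\ell-1)+1+k$ hops in
$G|_Q$.

\begin{lemma}\label{lem:stranded}
With probability at least $1-1/n$ over the second round, every attack
$B$ strands at most $\delta|B|$ points.
\end{lemma}

\begin{proof}
Fix $B$, and set
\[
   r=\min\bigl(\lfloor\delta|B|\rfloor+1,\ \lceil n/\ln n\rceil\bigr)
   \qquad\text{and}\qquad
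   \mu=\min\bigl(\delta^{-1}r\ln n,\ n\bigr).
\]
If $B$ strands more than $\delta|B|$ points, then there are distinct
points $p_1,\dots,p_r\in Q$ with witnesses $q_1,\dots,q_r\in Q$. Since
$r\ln n\le n+\ln n\le2n$, we have $r\ln n\le2\mu$. So there are at most
$n^{2r}\le e^{4\mu}$ choices for these two sequences.

Fix one choice, and let $X=\bigcup_{i=1}^r\Ball(p_i,\ell-1)$. Assign to
each $x\in X$ the first index $i$ with $x\in\Ball(p_i,\ell-1)$. All $d$
second round picks of $x$ must miss $\Ball(q_i,k)$, a fixed set of at
least $\delta n$ points. The picks are independent, so this happens for
all $x\in X$ with probability at most
$(1-\delta)^{d|X|}\le e^{-\delta d|X|}$. By Eq.~\eqref{eq:balls} applied
to $\{p_1,\dots,p_r\}$, and as $h^\ell\ge\ln n$,
\[
   \delta d\,|X|\ge\frac{8h}{\delta}\min\bigl(h^{\ell-1}r,\,\delta n\bigr)
   \ge8\mu .
\]
Therefore $B$ strands more than $\delta|B|$ points with probability at
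most $e^{4\mu}e^{-8\mu}=e^{-4\mu}$.

It remains to sum over the attacks. If $\mu<n$, then $r<n/\ln n$, so
$r>\delta|B|$, and $4\mu=4\delta^{-1}r\ln n\ge(|B|+3)\ln n$. Whether or
not $\mu<n$, we get $e^{-4\mu}\le e^{-4n}+n^{-|B|-3}$. The total failure
probability is thus at most
\[
   \sum_{B\subseteq P}\bigl(e^{-4n}+n^{-|B|-3}\bigr)
   =2^ne^{-4n}+\frac{(1+1/n)^n}{n^3}
   \le\frac{1+e}{n^3}\le\frac1n . \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
With probability at least $1-2/n$, the conclusions of
Lemma~\ref{lem:expand} and Lemma~\ref{lem:stranded} both hold. Given an
attack $B$, let $B^+$ consist of $B$, $S$, and the stranded points. Then
$|B^+|\le(1+2\delta)|B|\le(1+\vt)|B|$. Any two points outside $B^+$ are
within $k+\ell$ hops in $G|_Q$, which is a subgraph of $G\setminus B$.
\end{proof}

\subsection{The result}\label{sec:result}

\begin{theorem}[{\cite[Theorem~3.6]{HMO}}]\label{thm:hmo}
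For positive integers $n,t$ and $\vt\in(0,1)$, the $n$-point uniform
metric has
\begin{enumerate}
\item[(i)] a $\vt$-reliable $2t$-spanner with $\Of(\vt^{-1}n^{1+1/t})$
edges, provided that $n\ge\vt^{-3t}$, and
\item[(ii)] a $\vt$-reliable $(2t-1)$-spanner with
$\Of(\vt^{-2}n^{1+1/t})$ edges.
\end{enumerate}
\end{theorem}

\begin{proof}
For $t=1$ or $n\le2$, take the complete graph. Otherwise, apply
Theorem~\ref{thm:main} as follows.

(i) Take $h=2n^{2/(3t)}$, $k=\lceil3t/2\rceil$ and
$\ell=\lfloor t/2\rfloor\ge t/3$. Then $k+\ell=2t$, $h^k\ge n$, and
$h^\ell\ge2n^{2/9}\ge\ln n$, by the inequality $\ln x\le x/e$ at
$x=n^{2/9}$. As $\vt^{-1}\le n^{1/(3t)}$, we have
$\vt^{-2}hn\le2\vt^{-1}n^{1+1/t}$.

(ii) Take $h=n^{1/t}$, $k=t$ and $\ell=t-1$. Then $h^k=n$ and
$h^\ell\ge\sqrt n\ge\ln n$.
\end{proof}

Using the smallest admissible $\ell$ in (ii) gives more.

\begin{corollary}\label{cor:tight}
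For integers $n\ge3$ and $t\ge1$, and $\vt\in(0,1)$, the $n$-point
uniform metric has a $\vt$-reliable spanner with
$\Of(\vt^{-2}n^{1+1/t})$ edges and stretch
$t+\lceil t\ln\ln n/\ln n\rceil$. If $n^{1/t}\ge\ln n$, the stretch is
$t+1$.
\end{corollary}

\begin{remark}\label{rem:range}
Theorem~\ref{thm:hmo} covers the whole range of the original, which is
stated for even $n\ge e^{\Omega(t)}$. The constant in that exponent
depends on $\vt$. The precise requirement
in~\cite[Section~6.2]{HMO} is $n^{1/t}\ge1/(\vt c_\vt)$, where
$c_\vt=e^{-2.2/\vt}$ comes from~\cite[Appendix~A]{HMO}, and it implies
our condition $n^{1/t}\ge\vt^{-3}$. Some dependence on $\vt$ is
necessary in (i); see Appendix~\ref{app}.
\end{remark}

\section{From the uniform metric to other metrics}

For completeness, we recall the reduction of~\cite{HMO}. A family
$\Cover$ of subsets of a metric space $(P,\mathrm{d})$ is a
\emph{$\xi$-cover} if any two distinct points $p,q$ lie in a common
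cluster $C\in\Cover$ of diameter at most $\xi\,\mathrm{d}(p,q)$. Its
\emph{size} is $\sum_{C\in\Cover}|C|$, and its \emph{depth} is the
largest number of clusters that share a point.

\begin{corollary}\label{cor:cover}
Let $n,\vt,h,k,\ell$ be as in Theorem~\ref{thm:main}. An $n$-point metric
with a $\xi$-cover of size $s$ and depth $D$ has a $\vt$-reliable
$(k+\ell)\xi$-spanner with $\Of(\vt^{-2}D^2hs)$ edges.
\end{corollary}

\begin{proof}
On each cluster $C$, build the graph of Theorem~\ref{thm:main} with
reliability $\vt/D$ (or a clique, if $|C|\le2$), and take the union.
Given $B$, let $B^+$ be the union of the damaged sets of the attacks
$B\cap C$. Then $|B^+\setminus B|\le(\vt/D)\sum_C|B\cap C|\le\vt|B|$.
Two points $p,q\notin B^+$ are joined, avoiding $B$, by at most $k+\ell$
edges inside a cluster of diameter at most $\xi\,\mathrm{d}(p,q)$.
\end{proof}

For example, let $\eps\in(0,1)$, and let $\Phi\ge2$ bound the ratio of
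the largest distance to the smallest. By~\cite[Section~4]{HMO},
ultrametrics have $(1+\eps)$-covers of depth $D=\Of(\eps^{-1}\log\Phi)$,
and planar graphs have $(2+\eps)$-covers of depth
$D=\Of(\eps^{-2}\log n\log\Phi)$. For $n^{1/t}\ge\ln n$, we get stretch
$(1+\eps)(t+1)$ and $(2+\eps)(t+1)$, respectively, with
$\Of(\vt^{-2}D^3n^{1+1/t})$ edges. The corresponding bounds on the
stretch in~\cite{HMO} are $(2+\eps)t-1$ and $(4+\eps)t-3$.

\section{Concluding remarks and open problems}

\paragraph{The last hop.}
For fixed $t$ and $\vt$, stretch $t$ requires $\Omega(n^{1+1/t})$ edges,
while $\Of(n^{1+1/t})$ edges suffice for stretch $t+1$. We do not know
the exact order of the number of edges needed for stretch $t\ge2$.

\paragraph{Paths through damaged points.}
Our paths avoid $B$, which is what Definition~\ref{def:reliable} and the
reduction to covers ask for. They may pass through stranded points. The
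proof in~\cite{HMO} has the additional feature that its paths avoid all
of $B^+$. It would be interesting to have this feature together with
stretch $t+1$.

\begin{thebibliography}{BBC$^+$06}

\bibitem[AKS82]{AKS}
M.~Ajtai, J.~Koml\'os, and E.~Szemer\'edi.
Largest random component of a $k$-cube.
\emph{Combinatorica}, 2(1), 1982.

\bibitem[BBC$^+$06]{BBCES}
A.~Bagchi, A.~Bhargava, A.~Chaudhary, D.~Eppstein, and C.~Scheideler.
The effect of faults on network expansion.
\emph{Theory Comput. Syst.}, 39(6):903--928, 2006. arXiv:cs/0404029.

\bibitem[BDMS13]{BDMS}
P.~Bose, V.~Dujmovi\'c, P.~Morin, and M.~Smid.
Robust geometric spanners.
\emph{SIAM J. Comput.}, 42(4), 2013.

\bibitem[BHO20]{BHO}
K.~Buchin, S.~Har-Peled, and D.~Ol\'ah.
A spanner for the day after.
\emph{Discrete Comput. Geom.}, 64(4), 2020.
Conference version in SoCG 2019. arXiv:1811.06898.

\bibitem[DJPP13]{DJPP}
I.~Dumitriu, T.~Johnson, S.~Pal, and E.~Paquette.
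Functional limit theorems for random regular graphs.
\emph{Probab. Theory Related Fields}, 156, 2013.

\bibitem[ES26]{ES}
M.~Elkin and I.~Shabat.
Near-optimal almost-Ramsey spanning tree covers, via layered clusterings.
arXiv:2612.01837, 2026.

\bibitem[FGN23]{FGN}
A.~Filtser, Y.~Gitlitz, and O.~Neiman.
Light, reliable spanners. arXiv:2307.16612, 2023.

\bibitem[FL22]{FL}
A.~Filtser and H.~Le.
Locality-sensitive orderings and applications to reliable spanners.
In \emph{Proc. STOC}, 2022. arXiv:2101.07428.

\bibitem[HMO23]{HMO}
S.~Har-Peled, M.~Mendel, and D.~Ol\'ah.
Reliable spanners for metric spaces.
\emph{ACM Trans. Algorithms}, 19(1), 2023.
Conference version in SoCG 2021. arXiv:2007.08738.

\bibitem[Kri19]{Kri}
M.~Krivelevich.
Expanders -- how to find them, and what to find in them.
In \emph{Surveys in Combinatorics}, 2019. arXiv:1812.11562.

\bibitem[Upf94]{Upfal}
E.~Upfal.
Tolerating a linear number of faults in networks of bounded degree.
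\emph{Inform. and Comput.}, 115(2), 1994.

\end{thebibliography}

\appendix
\section{The range must depend on the reliability}\label{app}

This appendix only supports the last sentence of Remark~\ref{rem:range}.
Suppose that Theorem~\ref{thm:hmo}(i) held for all $n\ge e^{Ct}$, with
$C$ an absolute constant. Taking $t=\lfloor(\ln n)/C\rfloor$ would give
$\vt$-reliable spanners with $\Of(n/\vt)$ edges, for every $\vt$ and all
large $n$. This is impossible.

\begin{lemma}
For every $c>0$ there is $\vt\in(0,1/2)$ such that, for all large $n$,
no graph with $n$ vertices and at most $cn/\vt$ edges is a
$\vt$-reliable spanner, whatever the stretch.
\end{lemma}

\begin{proof}
Put each vertex in a set $X$ independently with probability $2\vt$. Let
$Y$ be the set of vertices that are neither in $X$ nor adjacent to it.
By convexity,
\[
   \mathbb{E}\,|Y|=\sum_{p}(1-2\vt)^{1+\deg p}
   \ge n(1-2\vt)^{1+2c/\vt}.
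\]
The last factor tends to $e^{-4c}$ as $\vt\to0$, so we can fix $\vt$ for
which it is at least $2\vt$. As $|Y|\le n$, we then have $|Y|\ge\vt n$
with probability at least $\vt$. Also, $|X|\ge\vt n$ with probability
tending to one. So for large $n$ some outcome has both properties.
Attack $B=P\setminus(X\cup Y)$. No edge joins $X$ to $Y$, so $B^+$ must
contain one of these sets, and $|B^+\setminus B|\ge\vt n>\vt|B|$.
\end{proof}

\end{document}
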